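\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mb}{\mathbf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Precise asymptotics for the null vector of large random rectangular Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the null vector of an $n\times(n+1)$ Toeplitz matrix with complex Gaussian entries through the zeros of its generating polynomial. These zeros are the eigenvalues of a random Toeplitz pencil. They are also the spurious poles of Pad\'e approximants to a random power series, first observed by Froissart. We show that, on each side of the unit circle, they converge to the determinantal process with kernel $1/(2\pi(1-z\bar w)^2)$. This is the zero set of the Gaussian power series with each point deleted with probability one half, and the deleted points are the zeros of the Pad\'e remainder. The limit is the same for all stationary Gaussian entries with a positive analytic spectral density. It gives explicit laws for the number of spurious poles in a disc and for the spectral radius of the pencil. The proof combines a strong Szeg\H{o} theorem for white noise symbols with an extremal property of the Bergman kernel.
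\end{abstract}

\section{Introduction and main results}\label{sec: intro}

\citet{sen13} found the exact first-order size of the norm of a large random symmetric Toeplitz matrix. \citet{onatski25} did the same for rectangular Toeplitz and circulant matrices, and \citet{onatski24} studied their smallest singular value. Explicit limit laws are rare in this subject. A Toeplitz matrix has only $O(n)$ independent entries, and no usable formula for the joint density of its eigenvalues is known. Even the limiting spectral distribution of \citet{bryc06} is known only through its moments.

In this paper, we show that one of the basic spectral problems for rectangular Toeplitz matrices can be solved exactly in the limit. We consider the $n\times(n+1)$ matrix, form the polynomial whose coefficients are the coordinates of its null vector, and find the limiting law of the zeros of this polynomial off the unit circle.

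This polynomial is the object that several applications of Toeplitz matrices compute. In time series analysis, it is the characteristic polynomial of the autoregression of order $n$ that fits $2n$ observations exactly. In Prony's method and the matrix pencil method of signal processing, its zeros are the estimated modes. In approximation theory, it is the denominator of a Pad\'e approximant. When the data are noise, all of these zeros are artifacts. Most of them lie near the unit circle, and the remaining ones look like damped or explosive signals. The distribution of these remaining zeros is our subject.

Let $\{a_k\}_{k\in\mathbb Z}$ be independent standard complex Gaussian variables. Write $\T$ for the unit circle, $\D_r$ for the disc $|z|<r$, and $\D=\D_1$. For a function $h(\zeta)=\sum h_k\zeta^k$ analytic near $\T$, let $ha$ be the sequence $(ha)_k=\sum_l h_la_{k-l}$. Denote by $\mathcal V$ the class of such functions with zero constant term. A subset of $\mathcal V$ is \emph{bounded} if its members satisfy $|V_k|\le B\tau^{|k|}$ for some fixed $B>0$ and $\tau<1$. We assume that the entries of the matrix come from the sequence
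\begin{equation}\label{entries}
f=e^{V}a,\qquad V\in\mathcal V.
\end{equation}
The case $V=0$ gives independent entries. Up to a constant factor, \eqref{entries} covers every stationary, circularly symmetric Gaussian sequence whose spectral density is positive and real analytic. The matrix is
\begin{equation}\label{definition of T}
(\mb T_{n\times(n+1)})_{ij}=f_{i-j},\qquad i=1,\dots,n;\quad j=0,\dots,n.
\end{equation}
Almost surely it has rank $n$. Let $(q_0,\dots,q_n)$ be its null vector, and put $Q(z)=\sum_j q_jz^j$. The sequence $Qf$ vanishes at the indices $1,\dots,n$. Its two remaining parts define the \emph{remainder}
\begin{equation}\label{definition of R}
R(z):=\sum_{i>n}(Qf)_i\,z^{i-n-1}\quad\text{for }|z|<1,\qquad
R(z):=\sum_{i\le0}(Qf)_i\,z^{i}\quad\text{for }|z|>1.
\end{equation}
Let $\Xi_n=\Xi_n^V$ be the point process of the zeros of $Q$ and $R$ in $(\mathbb C\cup\{\infty\})\setminus\T$, where each zero carries the label $Q$ or $R$. Convergence of point processes refers to the vague topology on this labelled space.

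To describe the limit, recall the Bergman kernel of the unit disc,
\[
\mathsf K(z,w):=\frac1{\pi(1-z\bar w)^2}.
\]
The \emph{Bergman process} is the point process in $\D$ with correlation functions $\det(\mathsf K(z_i,z_j))$. By a theorem of \citet{peres05}, it is the zero set of $\sum_{k\ge0}a_kz^k$. Let $\mathcal Z$ and $\mathcal Z'$ be two independent Bergman processes. Define $\Xi$ by attaching to each point of $\mathcal Z\cup\{1/z:z\in\mathcal Z'\}$ the label $Q$ or $R$, according to independent fair coins. The following theorem is proved in Section~\ref{sec: proof of theorem 1}.

\begin{theorem}\label{main theorem}
Let $\mb T_{n\times(n+1)}$ be defined by \eqref{entries} and \eqref{definition of T}. Then, as $n\to\infty$,
\[
\Xi_n\overset{d}{\longrightarrow}\Xi,
\]
and the mean measures converge as well. In particular, the zeros of $Q$ inside the unit disc and the reciprocals of its zeros outside the disc converge to two independent determinantal processes with kernel
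\[
\tfrac12\mathsf K(z,w)=\frac1{2\pi(1-z\bar w)^2}.
\]
\end{theorem}

The factor $1/2$ is the effect of the Toeplitz structure. If all $n(n+1)$ entries of the matrix were independent complex Gaussians, the null vector would be uniformly distributed on the sphere, and the zeros of $Q$ in $\D$ would converge to the full Bergman process. Theorem~\ref{main theorem} says that in the Toeplitz case exactly half of these zeros are missing, and that they reappear as zeros of $R$.

Let $\mb A$ and $\mb B$ be the square Toeplitz matrices obtained from $\mb T_{n\times(n+1)}$ by deleting its first and its last column, respectively. The zeros of $Q$ are the eigenvalues of $\mb B^{-1}\mb A$. Recall also that the Pad\'e approximant of type $[L/n]$ to a power series is the rational function, with numerator degree at most $L$ and denominator degree at most $n$, that matches the series through order $L+n$.

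\begin{corollary}\label{main corollary}
Under the assumptions of Theorem~\ref{main theorem}, the following hold as $n\to\infty$.
\begin{description}
\item[(i)] For $r<1$, the number of eigenvalues of $\mb B^{-1}\mb A$ in $\D_r$ converges in distribution to a sum of independent Bernoulli variables with means $r^{2k}/2$, $k\ge1$.
\item[(ii)] For $t>1$, the probability that the spectral radius of $\mb B^{-1}\mb A$ is at most $t$ converges to
\[
\prod_{k\ge1}\Big(1-\tfrac12t^{-2k}\Big).
\]
\item[(iii)] Let $L=L(n)\ge n-1$. The poles of the $[L/n]$ Pad\'e approximant to $\sum_{k\ge0}f_kz^k$ have the same law as the zeros of $Q$. In particular, the probability that the approximant has no pole in $\D_r$ converges to $\prod_{k\ge1}(1-r^{2k}/2)$.
\end{description}
\end{corollary}

Table~\ref{tab: intro} lists some values. Since the product in (iii) is smaller than one for every $r>0$, the diagonal approximants do not converge uniformly in probability on any disc about the origin.

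\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
\hline
$r$ & 0.3 & 0.5 & 0.7 & 0.8 & 0.9\\
\hline
Mean number of poles in $\D_r$ & 0.049 & 0.167 & 0.480 & 0.889 & 2.132\\
Probability of no pole in $\D_r$ & 0.951 & 0.839 & 0.591 & 0.370 & 0.088\\
\hline
\end{tabular}
\caption{Values of $r^2/(2(1-r^2))$ and $\prod_{k\ge1}(1-r^{2k}/2)$.}
\label{tab: intro}
\end{table}

The study of these poles goes back to \citet{froissart69}. He observed numerically that noise in the coefficients of a series creates nearly cancelling pairs of poles and zeros, most of them close to the unit circle. \citet{gilewicz97} analyzed the effect for a perturbed geometric series. For complex Gaussian white noise, \citet{barone05} showed that the normalized mean distribution of the poles tends to the uniform distribution on $\T$. \citet{bessis09} gave numerical evidence of a universal radial profile, and \citet{dostoglou24} proved quantitative clustering near $\T$ for broad classes of coefficients. This work concerns the bulk of the poles. To our knowledge, the limiting law of the poles away from the circle, and even their limiting mean number, was not known for any distribution of the noise.

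The constant $1/2$ comes from our second result. For a sequence $g$, let $T_m[g]=(g_{i-j})_{i,j=0}^{m-1}$ and $D_m[g]=\det T_m[g]$.

\begin{theorem}\label{Szego theorem}
Uniformly over $V$ in bounded subsets of $\mathcal V$,
\[
\E\log|D_n[e^Va]|^2-\E\log|D_n[a]|^2=\frac12\sum_{k\ge1}k\,\big|V_k+\overline{V_{-k}}\big|^2+O(n^{-1/6}).
\]
\end{theorem}

For the deterministic symbol $e^V$, the strong Szeg\H{o} theorem gives $\log|D_n[e^V]|^2\to2\Re\sum_{k\ge1}kV_kV_{-k}$. The two limits agree when $V$ is real on $\T$. They differ when $V$ has only negative powers of $\zeta$. In that case the classical limit is zero and ours is positive, and the difference accounts for the zeros of $Q$ inside the disc.

The proof of Theorem~\ref{main theorem} rests on three observations. First, the limit does not depend on $V$. White noise is invariant under changes of variable on the circle, and a change of variable of size $1/n$ acts on $D_n$ like multiplication of the symbol by a smooth function. Second, we may therefore take $V$ random and widely spread. After a circulant embedding, an explicit Jacobian then shows that the zeros of $QR$ in $\D_r$, given all other zeros, nearly form a determinantal process. Its kernel is the projection onto an unknown space of analytic functions. Third, every such kernel is dominated by the Bergman kernel of $\D_r$. By Theorem~\ref{Szego theorem}, $Q$ and $R$ each contribute half of the largest intensity that this bound allows as $r\to1$. The unknown kernel must therefore be close to $\mathsf K$.

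Several ingredients have precedents. The circulant embedding is the starting point of \citet{sen13} and \citet{onatski25}. Changes of variable on the circle were used by \citet{johansson88} to prove the strong Szeg\H{o} theorem, and their infinitesimal form gives the Virasoro constraints for Toeplitz determinants \citep{adler03}. Conditional densities of Vandermonde type for zeros of random analytic functions appear in \citet{ghosh17}. Our bound on the inverse matrix uses fractional moments in the manner of \citet{aizenman93}.

We stress that the complex Gaussian assumption is essential to our proof. The cases of real or non-Gaussian entries remain open, as does the law of the zeros within distance $O(1/n)$ of the circle.

Section~\ref{sec: representation} expresses $Q$ and $R$ as Toeplitz determinants. Section~\ref{sec: invariance} proves Theorem~\ref{Szego theorem} and the independence of the limit from $V$. Section~\ref{sec: proof of theorem 1} proves Theorem~\ref{main theorem} and Corollary~\ref{main corollary}. The bound on the inverse is established in the Technical Appendix. Constants $C,c>0$ may change from line to line and never depend on $n$.

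\section{Determinantal representation of $Q$ and $R$}\label{sec: representation}

Normalize the null vector so that $(-1)^jq_j$ is the minor of $\mb T_{n\times(n+1)}$ with column $j$ deleted. For $u\in\D$, define two members of $\mathcal V$,
\[
\lambda_u(\zeta):=\log(1-u/\zeta),\qquad \check\lambda_u(\zeta):=\log(1-u\zeta).
\]

\begin{lemma}\label{lem: representation}
For $u\in\D$, and with signs that do not depend on $u$,
\begin{align*}
Q(u)&=D_n[e^{\lambda_u}f], & R(u)&=\pm D_{n+1}[\zeta^{-1}e^{-\lambda_u}f],\\
u^nQ(1/u)&=\pm D_n[\zeta^{-1}e^{\check\lambda_u}f], & R(1/u)&=\pm D_{n+1}[e^{-\check\lambda_u}f].
\end{align*}
\end{lemma}

\begin{proof}
Let $c_0,\dots,c_n$ be the columns of $\mb T_{n\times(n+1)}$. For any $z\in\mathbb C$,
\[
D_n[(1-z/\zeta)f]=\det(c_1-zc_0,\dots,c_n-zc_{n-1})=\det(\mb A-z\mb B).
\]
Expanding by multilinearity shows that this equals $Q(z)$. The identity $1-z/\zeta=-z\zeta^{-1}(1-\zeta/z)$ then gives the formula for $Q(1/u)$.

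Row $i$ of $T_{n+1}[\zeta^{-1}e^{-\lambda_u}f]$ has entries $\sum_{l\ge0}u^lf_{i+1+l-j}$. For $i=0,\dots,n-1$ in turn, subtract $u$ times row $i+1$ from row $i$. The first $n$ rows become those of $\mb T_{n\times(n+1)}$. Expansion along the last row gives $\pm\sum_lu^l(Qf)_{n+1+l}=\pm R(u)$. The last formula follows in the same way, by subtracting $u$ times row $i-1$ from row $i$ for $i=n,\dots,1$ and expanding along the first row.
\end{proof}

We use the coordinate $u=z$ inside the circle and $u=1/z$ outside. The labelled space then consists of four copies of $\D$. A \emph{test function} is a real, smooth, compactly supported function $\phi$ on one of these copies, and $\Xi_n(\phi)$ is the sum of its values over the points of $\Xi_n$. If $D(u)$ is the corresponding determinant in Lemma~\ref{lem: representation}, then
\begin{equation}\label{linear statistic}
\Xi_n(\phi)=\frac1{4\pi}\int\Delta\phi(u)\,\log|D(u)|^2\,\rmd^2u .
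\end{equation}
Each $D(u)$ has the form
\begin{equation}\label{general determinant}
D_m[ha],\qquad h=\zeta^{-\varepsilon}e^{Y},\qquad m\in\{n,n+1\},\quad\varepsilon\in\{0,1\},
\end{equation}
with $Y=V\pm\lambda_u$ or $Y=V\pm\check\lambda_u$. When $V$ ranges over a bounded set and $u$ over the support of $\phi$, the function $Y$ ranges over a bounded set.

We need one estimate on the inverse matrix. Its proof is in the Technical Appendix.

\begin{lemma}\label{lem: inverse}
Let $T$ be an $m\times m$ Toeplitz matrix whose $2m-1$ distinct entries form a centered, circularly symmetric Gaussian vector with covariance at least $c_0^2I$. For $0\le j\le m-1$, let $g_j$ be row $j$ or column $j$ of $T^{-1}$. Then
\[
\big(\E\|g_j\|^{9/5}\big)^{5/9}\le C\,\big(1+\min\{j,m-1-j\}\big)^{1/4}\,m^{1/3},
\]
where $C$ depends only on $c_0$.
\end{lemma}

The lemma applies to $T_m[ha]$ with $c_0=\min_\T|h|$. It implies in particular that $\|T^{-1}\|$ has $L^{9/5}$ norm at most $Cm^2$.

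\section{Proof of Theorem \ref{Szego theorem} and invariance of the limit}\label{sec: invariance}

\subsection{Two symmetries of white noise}

If $W\in\mathcal V$ is real on $\T$, then convolution with $e^{\rmi W}$ is unitary, so that
\begin{equation}\label{phase invariance}
e^{\rmi W}a\overset{d}{=}a .
\end{equation}
This disposes of the imaginary part of $V$. The real part requires a second symmetry.

Let $\theta=\zeta\,\partial/\partial\zeta$, which acts on sequences by $(\theta g)_k=kg_k$. Given $W\in\mathcal V$ that is real on $\T$, put $w:=\sum_k\sgn(k)W_k\zeta^k$ and define
\[
\mathcal La:=w\,\theta a+\tfrac12(\theta w)\,a,\qquad\text{that is,}\qquad(\mathcal La)_j=\sum_l w_{j-l}\,\frac{j+l}{2}\,a_l .
\]
Since $w_{-k}=-\overline{w_k}$, the matrix of $\mathcal L$ is skew-Hermitian. It generates a flow of diffeomorphisms of the circle.

For a determinant $D=D_m[ha]$ of the form \eqref{general determinant}, let $G=T_m[ha]^{-1}$ and define
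\[
\partial_W\log D:=\tr\big(G\,T_m[Wha]\big),\qquad \partial_{\mathcal L}\log D:=\tr\big(G\,T_m[h\,\mathcal La]\big).
\]
These are the logarithmic derivatives of $D$ when $Y$ moves in the direction $W$, and when $a$ moves in the direction $\mathcal La$. The next lemma shows that they are nearly proportional.

\begin{lemma}\label{lem: ward}
Uniformly over $W$ and $Y$ in bounded subsets of $\mathcal V$, with $W$ real on $\T$,
\[
\E\,\Big|\partial_W\log D+\frac1n\,\partial_{\mathcal L}\log D-\sum_k|k|\,W_kY_{-k}\Big|\le Cn^{-1/6}.
\]
\end{lemma}

\begin{proof}
Write $g=ha$ and $I=\{0,\dots,m-1\}$, and let $\ell_k:=\tr(G\,T_m[\zeta^kg])$. Then $\ell_0=m$. For $k\ne0$, set
\[
\alpha_i:=\sum_{j\in I}g_{i-k-j}\,G_{ji},\qquad \beta_j:=\sum_{i\in I}G_{ji}\,g_{i-k-j},\qquad i,j\in I.
\]
With this notation,
\[
\ell_k=\sum_i\alpha_i=\sum_j\beta_j,\qquad
\tr\big(G\,T_m[\theta(\zeta^kg)]\big)=\sum_ii\,\alpha_i-\sum_jj\,\beta_j .
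\]
Because $G$ is the inverse of $T_m[g]$, we have $\alpha_i=0$ when $i-k\in I$, and $\beta_j=0$ when $j+k\in I$. For $k>0$, the surviving terms have $i<k$ and $j\ge m-k$. For $k<0$, they have $i\ge m-|k|$ and $j<|k|$.

Each surviving term is the product of a row or column of $G$, within distance $|k|$ of an end of $I$, with a Gaussian vector whose norm is $O(\sqrt n)$ in every $L^p$. By H\"older's inequality and Lemma~\ref{lem: inverse}, its mean absolute value is at most $C|k|n^{5/6}$. Therefore, for $k\ne0$,
\begin{equation}\label{boundary terms}
\E|\ell_k|\le Ck^2n^{5/6},\qquad
\E\Big|\tr\big(G\,T_m[\theta(\zeta^kg)]\big)+m\sgn(k)\,\ell_k\Big|\le C|k|^3n^{5/6}.
\end{equation}

By the Leibniz rule and the identity $\theta h=(\theta Y-\varepsilon)h$,
\[
h\,\mathcal La=\theta(wg)-\gamma g,\qquad \gamma:=\tfrac12\theta w+w\,(\theta Y-\varepsilon).
\]
The coefficients of $w$ and $\gamma$ decay exponentially. Moreover, $w_0=0$ and $\gamma_0=-\sum_k|k|W_kY_{-k}$. Summing \eqref{boundary terms} over $k$, we obtain
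\[
\partial_{\mathcal L}\log D=-m\sum_kW_k\ell_k+m\sum_k|k|W_kY_{-k}+O(n^{5/6})
\]
in $L^1$. Finally, $\sum_kW_k\ell_k=\partial_W\log D$, and this is $O(n^{5/6})$ in $L^1$. Dividing by $n$ and using $m/n=1+O(1/n)$ completes the proof.
\end{proof}

\subsection{Integration along the flow}

We first justify differentiation under the expectation. Suppose that $Y$ moves linearly, or that $a$ moves by a unitary group acting on finitely many coordinates. Then $D$ is real analytic along the path. By Lemma~\ref{lem: inverse}, the integral of $|\dot D/D|$ over a bounded piece of the path has finite mean. Almost surely, then, $D$ does not vanish on that piece, and $\log|D|^2$ is the integral of its derivative. By Fubini's theorem, the same is true of the statistics \eqref{linear statistic}.

Let $\Phi$ be either $\log|D|^2$ or a $C^1$ function, with bounded gradient, of finitely many statistics \eqref{linear statistic}. Define $\partial_W\Phi$ and $\partial_{\mathcal L}\Phi$ by the chain rule. Let $\mathcal L_J$ be the compression of $\mathcal L$ to the indices $|j|\le J$. The unitary group $e^{t\mathcal L_J}$ preserves the law of $a$, so the derivative of $\Phi$ in the direction $\mathcal L_Ja$ has mean zero. As $J\to\infty$, the entries of $T_m[h\,\mathcal L_Ja]$ converge in every $L^p$ to those of $T_m[h\,\mathcal La]$. H\"older's inequality and Lemma~\ref{lem: inverse} give
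\begin{equation}\label{zero mean}
\E\,\partial_{\mathcal L}\Phi=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Szego theorem}]
Let $W$ be the real part of $V$ on $\T$, so that $W_k=(V_k+\overline{V_{-k}})/2$. By \eqref{phase invariance}, we may replace $V$ by $W$. Lemma~\ref{lem: ward} with $Y=sW$, together with \eqref{zero mean}, yields
\[
\frac{\rmd}{\rmd s}\,\E\log|D_n[e^{sW}a]|^2=2s\sum_{k\in\mathbb Z}|k|\,|W_k|^2+O(n^{-1/6}).
\]
It remains to integrate over $s\in[0,1]$.
\end{proof}

\begin{proposition}\label{prop: invariance}
Let $\phi,\phi_1,\dots,\phi_p$ be test functions, and let $\Psi:\mathbb R^p\to\mathbb R$ be Lipschitz. Uniformly over $V$ in bounded subsets of $\mathcal V$,
\begin{align}
\E\,\Xi_n^V(\phi)&=\frac12\int\phi(u)\,\mathsf K(u,u)\,\rmd^2u+O(n^{-1/6}),\label{intensity}\\
\E\,\Psi\big(\Xi_n^V(\phi_1),\dots,\Xi_n^V(\phi_p)\big)&=\E\,\Psi\big(\Xi_n^0(\phi_1),\dots,\Xi_n^0(\phi_p)\big)+O(n^{-1/6}).\label{same law}
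\end{align}
\end{proposition}

\begin{proof}
The factor $\zeta^{-\varepsilon}$ shifts $a$ and does not change its law. Apply Theorem~\ref{Sz<br>ego theorem} with $V\pm\lambda_u$ or $V\pm\check\lambda_u$ in place of $V$, and with $n$ or $n+1$ as the size. This gives
\[
\E\log|D(u)|^2=\frac12\sum_{k\ge1}\frac{|u|^{2k}}{k}+(\text{a harmonic function of }u)+O(n^{-1/6}).
\]
The sum equals $-\log(1-|u|^2)$, whose Laplacian is $4\pi\mathsf K(u,u)$. Hence \eqref{intensity} follows from \eqref{linear statistic}.

For \eqref{same law}, we may assume by approximation that $\Psi$ is $C^1$, and by \eqref{phase invariance} that $V=W$ is real on $\T$. Consider $f=e^{sW}a$. In Lemma~\ref{lem: ward} we then have $Y=sW\pm\lambda_u$ or $Y=sW\pm\check\lambda_u$. The term $\sum_k|k|W_kY_{-k}$ is therefore holomorphic in $u$, and its integral against $\Delta\phi_j$ vanishes. It follows that
\[
\partial_W\,\Xi_n(\phi_j)=-\frac1n\,\partial_{\mathcal L}\,\Xi_n(\phi_j)+O(n^{-1/6})
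\]
in $L^1$. By the chain rule and \eqref{zero mean}, the derivative of $\E\Psi$ with respect to $s$ is $O(n^{-1/6})$.
\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{sec: proof of theorem 1}

By Proposition~\ref{prop: invariance}, it is enough to consider $V=0$. The mean measures converge by \eqref{intensity}, so the sequence $\Xi_n^0$ is tight. Let $\Xi^*$ be its limit along a subsequence. We must show that $\Xi^*\overset{d}{=}\Xi$, and from now on $n$ runs over this subsequence. By Fatou's lemma, the mean measure of $\Xi^*$ is absolutely continuous, so a given circle almost surely carries no point of $\Xi^*$.

\subsection{Circulant embedding}

Let $M=8n$. Replace $a$ by the $M$-periodic sequence that agrees with it for $-4n<k\le4n$. The matrix \eqref{definition of T} is then a corner of an $M\times M$ circulant.

This replacement changes each matrix $T=T_m[ha]$ in \eqref{general determinant} into a matrix $T'$ with $\|T'-T\|=O(e^{-cn})$ in every $L^p$. Lemma~\ref{lem: inverse} applies to both matrices, and
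\[
\big|\log|\det T'|-\log|\det T|\big|\le m\,\|T'-T\|\,\big(\|T^{-1}\|+\|T'^{-1}\|\big).
\]
The statistics \eqref{linear statistic} therefore change by $o(1)$ in $L^1$, uniformly over bounded sets of $V$. So Proposition~\ref{prop: invariance} remains valid, with errors $o(1)$, when $\Xi_n^V$ is built from the periodic sequence.

Let $\mu_M$ be the set of $M$-th roots of unity. An $M$-periodic sequence $f$ is determined by the numbers
\[
d_x:=\sum_{k=1}^Mf_kx^k,\qquad x\in\mu_M .
\]
For $f=e^Va$ we have $d_x=e^{V(x)}d_x^0$, where the $d_x^0$ are independent, identically distributed complex Gaussians. Put $\tilde R(z):=\sum_{i=n+1}^M(Qf)_iz^{i-n-1}$. Summing the geometric series in \eqref{definition of R} gives
\[
R(z)=\frac{\tilde R(z)}{1-z^M}\quad(|z|<1),\qquad R(z)=\frac{z^{n+1}\tilde R(z)}{z^M-1}\quad(|z|>1).
\]
Thus $R$ and the polynomial $\tilde R$ have the same finite zeros off $\T$. The equations defining the null vector are equivalent to
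\begin{equation}\label{interpolation}
x^{n+1}\tilde R(x)=d_x\,Q(x)\quad\text{for all }x\in\mu_M,\qquad\deg Q\le n,\quad\deg\tilde R\le M-n-1 .
\end{equation}

\subsection{The zeros as coordinates}

Consider an unordered configuration of $M-1$ distinct points $y_i\in\mathbb C\setminus\mu_M$, of which $n$ are labelled $Q$ and the rest $R$. Put $s_i=-1$ for the label $Q$ and $s_i=1$ for the label $R$. For $\kappa\ne0$, define
\begin{equation}\label{parametrization}
d_x=\kappa\,x^{n+1}\prod_{i}(x-y_i)^{s_i},\qquad x\in\mu_M .
\end{equation}

\begin{lemma}\label{lem: jacobian}
For any $1\le n\le M-2$, the map \eqref{parametrization} is one-to-one, and its image has full measure in $\mathbb C^M$. The points $y_i$ are the labelled zeros of $Q$ and $\tilde R$ for the sequence $d$. Moreover,
\begin{equation}\label{jacobian}
\prod_{x\in\mu_M}\frac{\rmd^2d_x}{|d_x|^2}
=M^M\,\frac{\prod_{i<j}|y_i-y_j|^2}{\prod_i|y_i^M-1|^2}\;\frac{\rmd^2\kappa}{|\kappa|^2}\prod_i\rmd^2y_i .
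\end{equation}
\end{lemma}

\begin{proof}
The polynomials $Q=\prod_{s_i=-1}(z-y_i)$ and $\tilde R=\kappa\prod_{s_i=1}(z-y_i)$ solve \eqref{interpolation}. If $(Q_1,\tilde R_1)$ is another solution, then $Q\tilde R_1-Q_1\tilde R$ has degree less than $M$ and vanishes on $\mu_M$. It is therefore zero. Since $Q$ and $\tilde R$ are coprime and have maximal degrees, the two solutions are proportional. This identifies the zeros and proves injectivity.

The Jacobian matrix of $(\log d_x)_x$ with respect to $(\log\kappa,y_1,\dots,y_{M-1})$ has one column of ones and the columns $-s_i/(x-y_i)$. By Cauchy's determinant formula, with one point at infinity, its determinant has modulus
\[
M^{M/2}\,\frac{\prod_{i<j}|y_i-y_j|}{\prod_i|y_i^M-1|}.
\]
Squaring gives \eqref{jacobian}. The image of this rational map is a constructible set with nonempty interior, so it has full measure.
\end{proof}

The right-hand side of \eqref{jacobian} depends neither on the labels nor on $n$.

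\subsection{Randomization of the spectral density}\label{sec: randomization}

Fix $r<1$ and $\sigma\ge1$, and put $\tau=(1+r)/2$. We identify a function on $\mu_M$ with its interpolating Laurent polynomial $U=\sum_{-M/2<k\le M/2}U_k\zeta^k$. Let $U$ be independent of $d^0$, with probability density
\[
\varpi(U)\ \propto\ \exp\Big(-\sum_k\frac{|U_k|}{\sigma\,\tau^{|k|}}\Big).
\]
Let $\tilde\Xi_n$ be the zero process for $d_x=e^{U(x)}d^0_x$. The constant term $U_0$ has no effect on it. Define the bounded sets
\[
\mathcal U_B:=\{U:|U_k|\le B\tau^{|k|/2}\text{ for all }k\}.
\]
Then $\Prob(U\in\mathcal U_B)\to1$ as $B\to\infty$, uniformly in $M$. Conditioning on $U$ and using Proposition~\ref{prop: invariance}, we find that
\begin{equation}\label{randomized limit}
\tilde\Xi_n\overset{d}{\longrightarrow}\Xi^*\qquad\text{for every fixed }r\text{ and }\sigma.
\end{equation}
Below, constants may depend on $r$, but not on $\sigma$.

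For $y\in\D_r$, the restriction of $\lambda_y$ to $\mu_M$ has $k$-th coefficient $-\sum y^l/l$, where the sum runs over $l\ge1$ with $l\equiv-k$ modulo $M$. Every such $l$ is at least $|k|$, so the coefficient is at most $r^{|k|}/(1-r)$ in modulus. Consequently, for all $U$ and all $y\in\D_r$,
\begin{equation}\label{flat density}
\big|\log\varpi(U\pm\lambda_y)-\log\varpi(U)\big|\le C/\sigma ,
\end{equation}
and $U\in\mathcal U_B$ implies $U\pm\lambda_y\in\mathcal U_{B+C}$.

The law of $(d^0,U)$ has density $\varpi(U)$ with respect to the $\sigma$-finite measure
\[
\mathbb L:=\operatorname{Law}(d^0)\otimes\operatorname{Lebesgue}(U).
\]
Given $d^0$, the data $(\kappa,y_i,s_i)$ determine the values $U(x)$ up to multiples of $2\pi\rmi$. On each sheet of this covering, Lebesgue measure in $U$ is a constant multiple of \eqref{jacobian}.

Let $A$ index some of the zeros that lie in $\D_r$, and put
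\[
U_A:=U-\sum_{i\in A}s_i\lambda_{y_i},\qquad F_A(z):=\frac{\prod_{j\notin A}(z-y_j)}{z^M-1}.
\]
We have $x-y=x\,e^{\lambda_y(x)}$. So, by \eqref{parametrization}, $U_A$ stays constant when the points $y_i$, $i\in A$, move within $\D_r$ and the remaining data are held fixed. Its value identifies the sheet. Given $d^0$, $U_A$, $\kappa$, the labels and the other zeros, the density of these points on $\D_r^{|A|}$ is therefore proportional to
\begin{equation}\label{conditional density}
\varpi\Big(U_A+\sum_{i\in A}s_i\lambda_{y_i}\Big)\prod_{i<j;\ i,j\in A}|y_i-y_j|^2\ \prod_{i\in A}|F_A(y_i)|^2 .
\end{equation}
The function $F_A$ is analytic in $\D$. We will apply \eqref{conditional density} first to a single zero, and then to all zeros in $\D_r$.

\subsection{The mean measure of the limit}

We write $N(\rho)$ for the number of points, of either label, in $\D_\rho$.

\begin{lemma}\label{lem: no loss}
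For every $\rho<1$, the process $\Xi^*$ satisfies $\E N(\rho)=\int_{\D_\rho}\mathsf K(z,z)\,\rmd^2z$.
\end{lemma}

\begin{proof}
By \eqref{intensity}, each label contributes half of this amount before the limit. It therefore suffices to show that the counts are uniformly integrable.

Take $r\in(\rho,1)$, $\rho'=(\rho+r)/2$ and $\sigma=1$. Let $F$ be analytic in $\D$, with at least $J$ zeros in $\D_\rho$. Divide $F$ by the Blaschke product of the disc $\D_{\rho'}$ with these zeros. The maximum principle and the mean value inequality give
\[
\int_{\D_\rho}|F|^2\le C\,\vartheta^{J}\int_{\D_r}|F|^2
\]
for some $\vartheta=\vartheta(\rho,r)<1$.

Now mark one zero $y\in\D_r$ of $\tilde\Xi_n$ and apply \eqref{conditional density} to it. If at least $J$ other zeros lie in $\D_\rho$, then by the last display and \eqref{flat density}, the conditional probability that $y\in\D_\rho$ is at most $C\vartheta^J$. Moving $y$ within $\D_r$ keeps a point of $\mathcal U_B$ inside $\mathcal U_{B+C}$. Summing over the marked zero, we obtain
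\[
\E\big[N(\rho)\,\mb 1\{N(\rho)>J,\ U\in\mathcal U_B\}\big]\le C\vartheta^J\,\E\big[N(r)\,\mb 1\{U\in\mathcal U_{B+C}\}\big].
\]
The last expectation is bounded in $n$, by \eqref{intensity}.

Fix $B$ with $\Prob(U\in\mathcal U_B)\ge1/2$, and let $0\le\phi\le1$ be a test function supported in $\D_\rho$. Applying \eqref{same law} with $\Psi(t)=(t-J)_+$ gives
\[
\limsup_n\E\big(\Xi^0_n(\phi)-J\big)_+\le\limsup_n\E\big[(\tilde\Xi_n(\phi)-J)_+\mid U\in\mathcal U_B\big]\le C\vartheta^J .
\]
Since $\rho$ is arbitrary, this is the required uniform integrability.
\end{proof}

\subsection{Saturation of the Bergman bound}\label{sec: saturation}

Return to $\tilde\Xi_n$ with general $r$ and $\sigma$, and let $A$ index all zeros in $\D_r$. Write $N=N(r)=N_Q+N_R$, where $N_Q$ and $N_R$ count the two labels. Let $\mathcal G$ be the $\sigma$-field generated by $d^0$, $U_A$, $\kappa$ and the labelled zeros outside $\D_r$. The numbers $N_Q$ and $N_R$ are $\mathcal G$-measurable.

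Let $\mathbb Q$ be the law of the labelled points obtained from \eqref{conditional density} by dropping the factor $\varpi$. Under $\mathbb Q$, the positions form a determinantal process. Its kernel $\mathsf K_A$ is that of the orthogonal projection of $L^2(\D_r)$ onto
\[
\operatorname{span}\{z^jF_A(z):0\le j<N\}.
\]
The $N_Q$ labels $Q$ and the $N_R$ labels $R$ are assigned in uniformly random order, independently of the positions.

By \eqref{flat density}, the total variation distance between $\mathbb Q$ and the true conditional law given $\mathcal G$ is at most
\[
\epsilon:=\min\{1,e^{CN/\sigma}-1\}.
\]
By \eqref{randomized limit}, $N$ has a limit in distribution that does not depend on $\sigma$. Hence
\begin{equation}\label{small TV}
\lim_{\sigma\to\infty}\limsup_{n\to\infty}\E\epsilon=0 .
\end{equation}

The range of $\mathsf K_A$ consists of analytic functions. It is thus contained in the range of the Bergman projection of $\D_r$, which has kernel
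\[
\mathsf K_r(z,w)=\frac{r^2}{\pi(r^2-z\bar w)^2}.
\]
So $\mathsf K_r-\mathsf K_A$ is positive semidefinite. The power series expansions show that $\mathsf K_r-\mathsf K$ is positive semidefinite too.

Fix $\rho<1$, assume that $r\ge(1+\rho)/2$, and let $\|\cdot\|_1$ denote the trace norm of an integral operator on $L^2(\D_\rho)$. For a positive semidefinite kernel, this norm is the integral of the diagonal. In particular,
\[
\eta(r):=\|\mathsf K_r-\mathsf K\|_1\longrightarrow0\qquad\text{as }r\to1 .
\]
For any $J$,
\[
\E\|\mathsf K_A\|_1=\E\,\E_{\mathbb Q}N(\rho)\ge\E\min\{N(\rho),J\}-J\,\E\epsilon .
\]
Let $n$, then $\sigma$, and then $J$ tend to infinity. By \eqref{randomized limit}, \eqref{small TV} and Lemma~\ref{lem: no loss}, the right-hand side tends to $\|\mathsf K\|_1$. On the other hand, $\|\mathsf K_r-\mathsf K_A\|_1=\|\mathsf K_r\|_1-\|\mathsf K_A\|_1$. We conclude that
\begin{equation}\label{saturation}
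\limsup_{\sigma\to\infty}\limsup_{n\to\infty}\E\|\mathsf K_A-\mathsf K\|_1\le2\eta(r).
\end{equation}

\subsection{Identification of the limit}

Let $g$ be a continuous function on $\D\times\{Q,R\}$, with values in $[0,1]$, that equals one for $|z|\ge\rho$. Write $\bar g$ for its average over the two labels, and $\Pi_g$ for the product of its values over the points in $\D$. Let $H$ be a continuous function, with $|H|\le1$, of the labelled configuration outside the closed unit disc. We will show that the process $\Xi^*$ satisfies
\begin{equation}\label{goal}
\E[H\,\Pi_g]=\E[H]\,\det\big(I-(1-\bar g)\mathsf K\big).
\end{equation}
The Fredholm determinant here is the value of $\E\Pi_g$ for a Bergman process with independent fair labels.

\paragraph{Step 1 - Positions.}
Suppose first that $g$ does not depend on the label. For $\tilde\Xi_n$, the variable $H$ is $\mathcal G$-measurable, and $\E_{\mathbb Q}\Pi_g=\det(I-(1-g)\mathsf K_A)$. Recall the inequality \citep[Theorem 3.4]{simon05}
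\[
|\det(I-S)-\det(I-S')|\le\|S-S'\|_1\exp\big(1+\|S\|_1+\|S'\|_1\big).
\]
The norms $\|\mathsf K_A\|_1\le\|\mathsf K_r\|_1$ are bounded by a constant that depends only on $\rho$. Therefore,
\begin{equation}\label{comparison}
\Big|\E[H\,\Pi_g]-\E[H]\det\big(I-(1-g)\mathsf K\big)\Big|\le\E\epsilon+C_\rho\,\E\|\mathsf K_A-\mathsf K\|_1 .
\end{equation}
Let $n\to\infty$, then $\sigma\to\infty$, and then $r\to1$. By \eqref{randomized limit}, \eqref{small TV} and \eqref{saturation}, this proves \eqref{goal} for such $g$.

In particular, the unlabelled points of $\Xi^*$ in $\D$ form a Bergman process. This process has infinitely many points, so for $\Xi^*$ we have $N(r)\to\infty$ almost surely as $r\to1$.

\paragraph{Step 2 - The proportion of each label.}
Take a zero $y\in\D_r$ of $\tilde\Xi_n$ with label $Q$, and change its label to $R$. This produces a configuration for the size $n-1$, with the same $M$. In \eqref{parametrization}, it multiplies $d_x$ by $x^{-1}(x-y)^2=x\,e^{2\lambda_y(x)}$, which corresponds to the map
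\[
(d^0_x,U)\longmapsto(x\,d^0_x,\ U+2\lambda_y).
\]
This map is a bijection from configurations of size $n$ with a marked $Q$-zero in $\D_r$ to configurations of size $n-1$ with a marked $R$-zero in $\D_r$. It preserves the measure induced by $\mathbb L$ on marked configurations. Indeed, the sequence $(x\,d_x^0)$ has the same law as $d^0$, and \eqref{jacobian} does not depend on the labels.

The map increases $N_R$ by one. Indicating the size by a subscript and using \eqref{flat density}, we get
\[
\E\frac{N_Q}{N_R+1}
=\mathbb L_n\Big[\sum_{Q\text{-zeros in }\D_r}\frac{\varpi(U)}{N_R+1}\Big]
\le e^{C/\sigma}\,\mathbb L_{n-1}\Big[\sum_{R\text{-zeros in }\D_r}\frac{\varpi(U)}{N_R}\Big]\le e^{C/\sigma}.
\]
Changing a label from $R$ to $Q$, and passing to the size $n+1$, gives the same bound for $N_R/(N_Q+1)$. Now let $n\to\infty$ and then $\sigma\to\infty$. By Fatou's lemma, the process $\Xi^*$ satisfies
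\[
\E\Big[\frac{N_Q}{N_R+1}+\frac{N_R}{N_Q+1}\Big]\le2 .
\]
With $p:=(N_Q+1)/(N+2)$, this inequality reads
\[
\E\Big[\frac{N+1}{N+2}\cdot\frac1{p(1-p)}\Big]\le4 .
\]
We have $1/(p(1-p))\ge4$, with equality only at $p=1/2$, and $N\to\infty$ by Step 1. Hence, for $\Xi^*$,
\begin{equation}\label{half}
N_Q/N\overset{P}{\longrightarrow}1/2\qquad\text{as }r\to1 .
\end{equation}

\paragraph{Step 3 - Labels.}
Under $\mathbb Q$, the labels of the points in $\D_\rho$ are a sample without replacement, of size $N(\rho)$, from the $N$ labels in $\D_r$. The total variation distance between such a sample and independent fair coins is at most
\[
N(\rho)\,\big|N_Q/N-\tfrac12\big|+N(\rho)^2/N .
\]
For a determinantal process with $\|\mathsf K_A\|_1\le C_\rho$, the second moment $\E_{\mathbb Q}N(\rho)^2$ is bounded by a constant that depends only on $\rho$. Therefore, for general $g$,
\[
\Big|\E_{\mathbb Q}\Pi_g-\det\big(I-(1-\bar g)\mathsf K_A\big)\Big|\le C_\rho\min\Big\{1,\ \big|N_Q/N-\tfrac12\big|+1/N\Big\},
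\]
where the minimum is taken to be one if $N=0$. By \eqref{randomized limit} and \eqref{half}, the mean of the right-hand side vanishes when $n\to\infty$ and then $r\to1$. Adding this term to \eqref{comparison} proves \eqref{goal} in general.

\paragraph{Step 4 - The exterior.}
By \eqref{goal}, the part of $\Xi^*$ in $\D$ is a Bergman process with independent fair labels, and it is independent of the part outside $\D$.

Finally, replace $a_k$ by $a_{1-k}$. This does not change the law of the sequence. It replaces $q_j$ by $q_{n-j}$, up to a common sign, and $(Qa)_i$ by $(Qa)_{n+1-i}$. It therefore maps $\Xi^0_n$ to its image under $z\mapsto1/z$. So the exterior part of $\Xi^*$ has the law of the image of the interior part, and $\Xi^*\overset{d}{=}\Xi$.

Retaining each point of a determinantal process independently with probability $1/2$ multiplies its kernel by $1/2$. This gives the last statement of Theorem~\ref{main theorem} and completes the proof. \qed

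\subsection{Proof of Corollary \ref{main corollary}}

We saw in the proof of Lemma~\ref{lem: representation} that $Q(z)=\det(\mb A-z\mb B)$. On $L^2(\D_r)$, the operator $\frac12\mathsf K$ has eigenfunctions $z^{k-1}$ and eigenvalues $r^{2k}/2$, $k\ge1$. The number of points of a determinantal process with a Hermitian trace class kernel is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues \citep[Theorem 7]{hough06}. This gives (i). Applying the same fact to the exterior zeros, with $r=1/t$, gives (ii).

The denominator of the $[L/n]$ approximant solves $\sum_jq_jf_{L+i-j}=0$ for $i=1,\dots,n$. When $L\ge n-1$, all indices in these equations are nonnegative. By stationarity, the denominator has the same law as $Q$, up to a constant factor. A common zero of the numerator and the denominator would produce a nonzero solution of degree at most $n-1$ of the same equations, and hence a vanishing $n\times n$ Toeplitz determinant. This has probability zero. Thus all zeros of the denominator are poles, which proves (iii). \qed

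\section{Technical Appendix}

\subsection{Proof of Lemma \ref{lem: inverse}}

Fix $s=9/10$. We use the following elementary fact. If $\xi$ is a standard complex Gaussian variable and $\varphi$ is a ratio of two affine functions, then
\begin{equation}\label{mobius}
\E|\varphi'(\xi)|^s\le C\,\E|\varphi(\xi)|^s,
\end{equation}
with an absolute constant $C$. To see this, write the denominator as $b\xi+b'$ with $|b|^2+|b'|^2=1$. Then, for some constant $\beta$,
\[
\varphi'(\xi)=\frac{\beta}{(b\xi+b')^2},\qquad
\varphi(\xi)-\varphi(\xi')=\frac{\beta\,(\xi-\xi')}{(b\xi+b')(b\xi'+b')}.
\]
Since $2s<2$, the moment $\E|b\xi+b'|^{-2s}$ is bounded uniformly in $(b,b')$. So the left-hand side of \eqref{mobius} is at most $C|\beta|^s$. If $\xi'$ is an independent copy of $\xi$, then
\[
2\,\E|\varphi(\xi)|^s\ge\E|\varphi(\xi)-\varphi(\xi')|^s\ge c\,|\beta|^s,
\]
which proves \eqref{mobius}.

Reverse the order of the rows of $T$. This gives a complex symmetric Hankel matrix $\mb H=(h_{i+j})$, which is almost surely invertible. Up to a reversal of indices, the rows and the columns of $T^{-1}$ are the columns of $\mb H^{-1}$. For $u\in\mathbb C$, let $v_u=(1,u,\dots,u^{m-1})^\top$, so that $v_uv_u^\top$ is the Hankel matrix with entries $u^{i+j}$. Fix $u\in\D$ and put
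\[
\gamma:=v_u^\top\mb H^{-1}v_u .
\]
We use the lower bound on the covariance of $(h_l)$ in two ways.

First, the vector $(u^l)_{l\ge0}$ has squared norm $1/(1-|u|^2)$. We may therefore write
\[
\mb H=\mb H_0+c_0(1-|u|^2)^{1/2}\,\xi\,v_uv_u^\top,
\]
with $\xi$ a standard complex Gaussian independent of $\mb H_0$. The formula for a rank one perturbation shows that, given $\mb H_0$, either $\gamma=0$ or $1/\gamma=c_0(1-|u|^2)^{1/2}\xi+\text{const}$. Hence
\begin{equation}\label{gamma bound}
\E|\gamma|^s\le C(1-|u|)^{-s/2}.
\end{equation}

Second, let $\xi_x$, $x\in\mu_{2m}$, be independent standard complex Gaussians. The sums $(2m)^{-1/2}\sum_x\xi_xx^l$, $0\le l\le2m-2$, are again independent standard complex Gaussians. So we may also write
\[
\mb H=\mb H_1+c_0(2m)^{-1/2}\sum_{x\in\mu_{2m}}\xi_x\,v_xv_x^\top,
\]
with $\mb H_1$ independent of the $\xi_x$. As a function of one $\xi_x$, the quantity $\gamma$ is a ratio of two affine functions. By the symmetry of $\mb H$,
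\[
\frac{\partial\gamma}{\partial\xi_x}=-c_0(2m)^{-1/2}\big(v_x^\top\mb H^{-1}v_u\big)^2 .
\]
Thus \eqref{mobius} gives $\E|v_x^\top\mb H^{-1}v_u|^{2s}\le Cm^{s/2}\,\E|\gamma|^s$. By Parseval's identity,
\[
\|\mb H^{-1}v_u\|^2=\frac1{2m}\sum_{x\in\mu_{2m}}|v_x^\top\mb H^{-1}v_u|^2 .
\]
The subadditivity of $t\mapsto t^s$ and \eqref{gamma bound} now yield
\[
\E\|\mb H^{-1}v_u\|^{2s}\le Cm^{1-s/2}(1-|u|)^{-s/2}.
\]
Since $(1-s/2)/(2s)=11/36<1/3$, the $L^{9/5}$ norm of $\|\mb H^{-1}v_u\|$ is at most $Cm^{1/3}(1-|u|)^{-1/4}$.

By Cauchy's formula, the $j$-th coordinate vector is
\[
e_j=\frac1{2\pi\rmi}\oint v_u\,u^{-j-1}\,\rmd u .
\]
Integrate over the circle $|u|=1-1/(j+2)$, on which $|u|^{-j}\le e$. Minkowski's inequality bounds the $L^{9/5}$ norm of $\|\mb H^{-1}e_j\|$ by $C(1+j)^{1/4}m^{1/3}$. Reversing both the rows and the columns of $\mb H$ gives the same bound with $m-1-j$ in place of $j$. This completes the proof. \qed

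\end{document}
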